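\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\Res}{Res}

\title{\bf A short proof of the topological recursion\\ for tight Weil--Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating functions of Weil--Petersson volumes of hyperbolic surfaces with tight boundaries obey Mirzakhani's recursion with a deformed kernel, as was shown by Budd \& Zonneveld. We derive their theorem directly from the undeformed recursion. Requiring the boundaries to be tight turns out to have the same effect as giving the defects a new weight of total mass zero. For such a weight the disk and cylinder functions vanish, and the deformed recursion is simply Mirzakhani's recursion summed over the defects.

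The proof covers all genera, arbitrary weights and sharp cone points. It uses no intersection numbers, no Virasoro constraints and no prior formula for the genus-$0$ volumes.
\end{abstract}

\section{Introduction}

\subsection{Mirzakhani's recursion}

Mirzakhani \cite{Mir} proved that the Weil--Petersson volume $V_{g,n}(\bL)$ of the moduli space $\mathcal{M}_{g,n}(\bL)$ of genus-$g$ hyperbolic surfaces with geodesic boundaries of lengths $\bL=(L_1,\ldots,L_n)$ is a symmetric polynomial of degree $3g-3+n$ in the $L_i^2$, and that it can be computed recursively. We state her recursion for a general kernel.

Throughout $n\geq1$, and $(g,n)$ is called \emph{stable} if $g\geq 0$ and $2g-2+n>0$. We write $\bL_A=(L_i)_{i\in A}$, and a hat marks omitted indices. Let $U=(U_{g,n})$ be a family of polynomials, even in each variable and zero for unstable $(g,n)$, and put
\[
S_{g,n}[U](x,y)=U_{g-1,n+1}(x,y,\bL_{\widehat{1}})+\sum_{\substack{g_1+g_2=g\\ A\sqcup B=\{2,\ldots,n\}}}U_{g_1,1+|A|}(x,\bL_A)\,U_{g_2,1+|B|}(y,\bL_B).
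\]
We say that $U$ \emph{obeys the recursion with kernel $K$} if, for all stable $(g,n)\neq(0,3),(1,1)$,
\begin{align}
U_{g,n}(\bL)&=\frac{1}{2L_1}\int_0^{L_1}\!\rmd t\int_0^\infty\!\rmd x\int_0^\infty\!\rmd y\;xy\,K(x+y,t)\,S_{g,n}[U](x,y)\nonumber\\
&\quad+\frac{1}{2L_1}\int_0^{L_1}\!\rmd t\int_0^\infty\!\rmd x\sum_{j=2}^n x\,\big(K(x,t+L_j)+K(x,t-L_j)\big)\,U_{g,n-1}(x,\bL_{\widehat{1,j}}).\label{eq:rec}
\end{align}
Mirzakhani's theorem says that $V_{0,3}=1$, that $V_{1,1}=L_1^2/48+\pi^2/12$, and that $V$ obeys the recursion with kernel
\[
K_0(x,t)=\frac{1}{1+e^{(x+t)/2}}+\frac{1}{1+e^{(x-t)/2}}.
\]
The same polynomials give the volumes when some boundaries are replaced by cusps, of length $0$, or by \emph{sharp} cone points, a cone angle $\alpha\in(0,\pi)$ counting as length $\rmi\alpha$ \cite{TWZ,DN}.

\subsection{Tight boundaries}

The following definitions are due to Budd \& Zonneveld \cite{BZ}. Consider a surface $\Sigma\in\mathcal{M}_{g,n+p}(\bL,\bb)$ with boundaries $\partial_1,\ldots,\partial_n$ of lengths $L_i>0$ and with $p$ \emph{defects}. These are further boundaries, cusps or sharp cone points, of lengths $b_j\in[0,\infty)\cup\rmi(0,\pi)$. Filling in the defects produces a topological surface $\widehat\Sigma$ of genus $g$ with $n$ boundaries. The boundary $\partial_i$ is \emph{tight} if every other simple closed curve of $\Sigma$ that is freely homotopic to $\partial_i$ in $\widehat\Sigma$ is longer than $L_i$.

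Let $T_{g,n,p}(\bL,\bb)$ be the Weil--Petersson volume of the set of surfaces in which $\partial_1,\ldots,\partial_n$ are all tight. This set is empty when $\widehat\Sigma$ is a disk or a cylinder.

\begin{proposition}[{\cite[Proposition 1]{BZ}}]\label{prop:poly}
For stable $(g,n)$, the volume $T_{g,n,p}(\bL,\bb)$ is a polynomial in $L_1^2,\ldots,L_n^2,b_1^2,\ldots,b_p^2$.
\end{proposition}

\subsection{Generating functions}

A \emph{weight} is a linear map $\mu:\R[b^2]\to\varepsilon\R[\![\varepsilon]\!]$, and $\mu(1)$ is its \emph{mass}. The formal series of \cite{BZ} are obtained by taking $\varepsilon$ times an arbitrary real linear form. With $\mu^{\otimes p}$ acting on the variables $b_1,\ldots,b_p$, we set
\[
W_{g,n}(\bL;\mu]=\sum_{p\geq0}\frac{1}{p!}\,\mu^{\otimes p}\big(V_{g,n+p}(\bL,\bb)\big),\qquad
T_{g,n}(\bL;\mu]=\sum_{p\geq0}\frac{1}{p!}\,\mu^{\otimes p}\big(T_{g,n,p}(\bL,\bb)\big).
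\]
Both are power series in $\varepsilon$ whose coefficients are even polynomials in $\bL$.

We use the basis $e_k(b)=b^{2k}/(2^kk!)$ of the even polynomials. In terms of it and of the Bessel functions $J_1$ and $I_0$, define
\begin{equation}\label{eq:Z}
Z(r)=\frac{\sqrt r}{\sqrt2\,\pi}J_1(2\pi\sqrt{2r})-\mu\big(I_0(b\sqrt{2r})\big)
=\sum_{k\geq0}\frac{(-2\pi^2)^k}{k!}\frac{r^{k+1}}{(k+1)!}-\sum_{k\geq0}\mu(e_k)\frac{r^k}{k!}.
\end{equation}
As $Z(r)=r+O(r^2)+O(\varepsilon)$, there is a unique $R\in\varepsilon\R[\![\varepsilon]\!]$ with $Z(R)=0$. Put
\[
M_k=Z^{(k+1)}(R),\qquad \eta(u)=\sum_{k\geq0}\frac{M_k\,u^{2k}}{(2k+1)!!}.
\]
The series $\eta$ is invertible, since $M_0=1+O(\varepsilon)$. For $\mu=0$ we have $M_k=(-2\pi^2)^k/k!$, and $\eta$ becomes
\[
\eta_0(u)=\frac{\sin 2\pi u}{2\pi u}.
\]

\subsection{Main results}

Our aim is a simple proof of the main theorem of \cite{BZ}.

\begin{theorem}[{\cite[Theorem 2]{BZ}}]\label{thm:main}
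For every weight $\mu$, the family $T_{g,n}(\bL;\mu]$ obeys the recursion \eqref{eq:rec} with kernel
\begin{equation}\label{eq:K}
K(x,t)=\int_{\R}\rmd X(z)\,K_0(x+z,t),\qquad\text{where}\quad\int_{\R}\rmd X(z)\,e^{-uz}=\hat X(u):=\frac{\eta_0(u)}{\eta(u)},
\end{equation}
and with initial values
\begin{equation}\label{eq:init}
T_{0,3}=\frac{1}{M_0},\qquad T_{1,1}=\frac{L_1^2}{48M_0}-\frac{M_1}{24M_0^2}.
\end{equation}
\end{theorem}

As in \cite{BZ}, the formal measure $X$ is specified by its moments only. Thus \eqref{eq:K} stands for the series $K=\hat X(\partial/\partial x)K_0$, which is integrated term by term in \eqref{eq:rec}. We shall see that only finitely many terms contribute.

We deduce Theorem~\ref{thm:main} from the fact that tight volumes are ordinary volumes for a different weight.

\begin{theorem}\label{thm:massless}
Let $\tilde\mu$ be the weight of mass zero given by
\begin{equation}\label{eq:mutilde}
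\tilde\mu(1)=0,\qquad \tilde\mu(e_{k+1})=\frac{(-2\pi^2)^k}{k!}-M_k\quad(k\geq0).
\end{equation}
Then $T_{g,n}(\bL;\mu]=W_{g,n}(\bL;\tilde\mu]$ for all $g\geq0$ and $n\geq1$.
\end{theorem}

The residue form of the recursion, which for $\mu=0$ is due to Eynard \& Orantin \cite{EO}, also follows quickly. Set $\omega_{0,1}=0$ and $\omega_{0,2}=(z_1-z_2)^{-2}$, and for stable $(g,n)$ let
\begin{align*}
\omega_{g,n}(\bz)&=\int_{\R_{>0}^n}T_{g,n}(\bL;\mu]\prod_{i=1}^nL_ie^{-z_iL_i}\,\rmd L_i,\\
\Omega_{g,n}(u)&=\omega_{g-1,n+1}(u,-u,\bz_{\widehat1})+\sum_{\substack{g_1+g_2=g\\ A\sqcup B=\{2,\ldots,n\}}}\omega_{g_1,1+|A|}(u,\bz_A)\,\omega_{g_2,1+|B|}(-u,\bz_B).
\end{align*}

\begin{corollary}[{\cite[Theorem 3]{BZ}}]\label{cor:res}
For stable $(g,n)$ we have $\displaystyle\omega_{g,n}(\bz)=\Res_{u\to0}\frac{\Omega_{g,n}(u)}{2u\,(z_1^2-u^2)\,\eta(u)}$.
\end{corollary}

\subsection{Idea of the proofs}

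Everything is expressed through one operator on even polynomials,
\[
\cI f(L)=\int_0^Lf(x)\,x\,\rmd x,\qquad\text{so that}\quad \cI e_k=e_{k+1}.
\]
We write $\cI_i$ when it acts on the $i$th variable, and likewise for other operators.

Cutting a surface along shortest curves gives $W_{g,n}[\mu]=\cH_1\cdots\cH_n\,T_{g,n}[\mu]$, where $\cH$ is the operator that glues a half-tight cylinder to a boundary. On the other hand, Mirzakhani's recursion at $L_1=0$ allows us to deform $\mu$ until its mass vanishes. This happens at time $R$, and gives $W_{g,n}[\mu]=e^{R\cI_1}\cdots e^{R\cI_n}\,W_{g,n}[\tilde\mu]$. The same two computations for the cylinder show that $\cH=e^{R\cI}$, whence Theorem~\ref{thm:massless}. Finally we sum Mirzakhani's recursion over defects of weight $\tilde\mu$. The only new term comes from pairs of pants that contain a defect, and it turns $\eta_0$ into $\eta$.

\subsection{Discussion}

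The proof in \cite{BZ} passes through intersection theory. It determines the half-tight cylinder from the genus-$0$ formula of \cite{Budd}, writes the volumes as intersection numbers, trades the class $\kappa_1$ for a shift of the times, and performs a second shift with a genus-$0$ correction term. It then recombines the Virasoro constraints and converts them into \eqref{eq:rec} by means of Laplace transforms of the kernels. Here we work with volume polynomials throughout. Our inputs are Mirzakhani's recursion and the standard facts listed in Section~\ref{sec:prelim}. No result of \cite{BZ} is assumed.

Several ideas are borrowed. The decomposition in Section~\ref{sec:decomp} is that of \cite{BZ}, modelled on work of Bouttier, Guitter \& Miermont on maps \cite{BGM1} (see also \cite{BGM2}). We reprove it by a similar exchange of arcs, arranged so that one lemma suffices. Moving the inverse of the kernel to the left-hand side of Mirzakhani's recursion goes back to Liu \& Xu \cite{LX} and, in terms of lengths, to Du \cite{Du}. The string equation \eqref{eq:string} is due to Do \& Norbury \cite{DN}. Integrating a string equation to remove the lowest time is a device of Itzykson \& Zuber \cite{IZ}, which \cite{BZ} applies to intersection numbers. In that language Theorem~\ref{thm:massless} corresponds to \cite[Proposition 12]{BZ}, and resembles the relation between descendants and ancestors of Kontsevich \& Manin \cite{KM}. Our simplification comes from reading the shifted times as a defect weight of mass zero, to which Mirzakhani's recursion applies as it stands.

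Our proof is not bijective. Tree bijections in genus $0$, including one for half-tight cylinders, can be found in \cite{BMZ,Zon}.

\subsection{Outline}

Section~\ref{sec:decomp} contains the geometry and proves Proposition~\ref{prop:poly}. Theorems~\ref{thm:massless} and \ref{thm:main} are proved in Section~\ref{sec:gf}, and Corollary~\ref{cor:res} in Section~\ref{sec:laplace}.

\section{Decomposition along shortest curves}\label{sec:decomp}

\subsection{Preliminaries}\label{sec:prelim}

We use three standard facts. Curves and homotopies in $\Sigma$ avoid the cone points.
\begin{itemize}
\item[(F1)] A simple closed curve of $\Sigma$ that is not contractible in $\widehat\Sigma$ is homotopic in $\Sigma$ to a unique simple closed geodesic, which is strictly shorter unless it is the curve itself. Disjoint curves have disjoint or equal geodesics. Only finitely many simple closed geodesics have length below a given bound. See \cite{Buser}, and \cite{TWZ,DP} for sharp cone points.

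\item[(F2)] The lengths of disjoint interior simple closed geodesics are part of a system of Fenchel--Nielsen coordinates, in which the Weil--Petersson measure is Lebesgue measure. This yields Mirzakhani's integration formula (\cite{Mir}, and \cite{TWZ,DN} for sharp cone points), which we need in the following form. Fix a mapping class group orbit of $k$-tuples of disjoint separating interior simple closed geodesics, and a measurable condition on the pieces into which they cut the surface. If $N(\Sigma)$ counts the tuples in the orbit that satisfy the condition, then
\[
\int N(\Sigma)\,\rmd\Sigma=\int_{\R_{>0}^k}v(\mathbf x)\,x_1\rmd x_1\cdots x_k\rmd x_k .
\]
Here $v(\mathbf x)$ is the volume of the set defined by the condition in the product of the moduli spaces of the pieces, the cuts having lengths $\mathbf x$. Volumes are orbifold volumes, in agreement with the value of $V_{1,1}$ above.

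\item[(F3)] If two transverse simple closed curves on a surface meet but can be homotoped apart, then they form a \emph{bigon}, that is, a disk bounded by one arc of each \cite[Proposition 1.7]{FM}.
\end{itemize}

\subsection{Tight decomposition}

A surface in $\mathcal M_{0,2+p}(L_1,L_2,\bb)$, $p\geq1$, is a \emph{half-tight cylinder} if $\partial_2$ is tight. This forces $L_1>L_2$. Let $H_p(L_1,L_2,\bb)$ be the volume of the set of such surfaces.

\begin{proposition}[{\cite[Proposition 7]{BZ}}]\label{prop:decomp}
For stable $(g,n)$,
\begin{equation}\label{eq:decomp}
V_{g,n+p}(\bL,\bb)=\sum_{P_0\sqcup\cdots\sqcup P_n=\{1,\ldots,p\}}\int T_{g,n,|P_0|}(\mathbf x,\bb_{P_0})\prod_{\substack{1\leq i\leq n\\P_i\neq\emptyset}}H_{|P_i|}(L_i,x_i,\bb_{P_i})\,x_i\rmd x_i,
\end{equation}
where $x_i$ ranges over $(0,L_i)$ if $P_i\neq\emptyset$, and $x_i=L_i$ otherwise. For $L_1>L_2$ and $p\geq1$,
\begin{equation}\label{eq:decompcyl}
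V_{0,2+p}(\bL,\bb)=H_p(\bL,\bb)+\sum_{\substack{P_1\sqcup P_2=\{1,\ldots,p\}\\P_1,P_2\neq\emptyset}}\int_0^{L_2}H_{|P_1|}(L_1,x,\bb_{P_1})\,H_{|P_2|}(L_2,x,\bb_{P_2})\,x\,\rmd x.
\end{equation}
\end{proposition}

Before proving this, we note that it gives polynomiality.

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
The operator $\cI$ preserves even polynomials. By induction on $p$, equation \eqref{eq:decompcyl} therefore shows that $H_p$ agrees on $L_1>L_2$ with a polynomial that is even in each variable. In \eqref{eq:decomp} the term with $|P_0|=p$ is $T_{g,n,p}(\bL,\bb)$, so a second induction on $p$ gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decomp}}

Assume that $\widehat\Sigma$ is not a disk. A \emph{belt} is a simple closed geodesic of $\Sigma$, possibly a boundary, that is homotopic in $\widehat\Sigma$ to one of $\partial_1,\ldots,\partial_n$. Its \emph{class} is its free homotopy class in $\widehat\Sigma$. A belt is \emph{shortest} if it has minimal length in its class, and by (F1) every class contains a shortest belt. Two belts \emph{cross} if they are neither disjoint nor equal.

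\begin{lemma}\label{lem:uncross}
Let $\Gamma$ be a set of disjoint belts, each of minimal length among the belts of its class that do not cross $\Gamma$. Then no shortest belt crosses $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that a shortest belt $\sigma$ crosses $\Gamma$. In $\widehat\Sigma$ it can be homotoped to the boundary, so (F3) provides a bigon in $\widehat\Sigma$ with sides $a\subset\sigma$ and $c\subset\gamma$, for some $\gamma\in\Gamma$. Choose such a bigon minimal for inclusion. Then the interior of $a$ misses $\Gamma$, because a strand of $\Gamma$ entering through $a$ would have to leave through $a$ and would cut off a smaller bigon. Likewise the interior of $c$ misses $\sigma$. Hence
\[
\sigma'=(\sigma\setminus a)\cup c\qquad\text{and}\qquad\gamma'=(\gamma\setminus c)\cup a
\]
are simple closed curves of $\Sigma$, in the classes of $\sigma$ and $\gamma$ respectively. Both have corners, so their geodesics are strictly shorter than they are. It follows that $\sigma'$ is longer than $\sigma$. The curve $\gamma'$ lies in the closure of a single component of $\Sigma\setminus\Gamma$. As belts are separating, it can be pushed off $\Gamma$, so its geodesic does not cross $\Gamma$. Thus $\gamma'$ is longer than $\gamma$. But exchanging $a$ and $c$ preserves the total length, a contradiction.
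\end{proof}

Now let $(g,n)$ be stable, or let $(g,n)=(0,2)$ and $L_1>L_2$. A \emph{cut} is a set $\Gamma$ of disjoint belts, one from each class. We call it \emph{tight} if each of its belts is strictly shorter than all other belts of the same class that do not cross $\Gamma$.

\emph{Almost every surface has exactly one tight cut.} By Lemma~\ref{lem:uncross} a tight cut contains every shortest belt, so there is at most one. For existence, apply the lemma to a single shortest belt: it shows that shortest belts never cross each other. They therefore form a tight cut, unless some class contains two disjoint belts of equal length. Two such belts are not both boundaries, so by (F2) the equality of their lengths defines a hyperplane in suitable Fenchel--Nielsen coordinates. There are countably many pairs of curves, so the exceptional surfaces form a null set.

Consequently $V_{g,n+p}$ is the integral of the number of tight cuts, which we compute with (F2).

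In the stable case, write a cut as $(\gamma_1,\ldots,\gamma_n)$. Either $\gamma_i=\partial_i$, and we set $P_i=\emptyset$, or $\gamma_i$ and $\partial_i$ bound a cylinder in $\widehat\Sigma$ containing a non-empty set $P_i$ of defects. These cylinders are disjoint. Removing them leaves a core of genus $g$ with boundaries $\gamma_1,\ldots,\gamma_n$ and the remaining defects $P_0$. By the classification of surfaces, the orbits of cuts correspond bijectively to the partitions $(P_0,\ldots,P_n)$. The belts in the class of $\partial_i$ that do not cross the cut are exactly the simple closed geodesics of the core or of the $i$th cylinder that are homotopic to $\gamma_i$ in that piece once its defects are filled in. So the cut is tight if and only if the core has $n$ tight boundaries and all the cylinders are half-tight. This gives \eqref{eq:decomp}.

For $(g,n)=(0,2)$ a cut is a single belt $\gamma$. The cut $\gamma=\partial_1$ is never tight, and $\gamma=\partial_2$ is tight exactly when $\Sigma$ is half-tight. Any other $\gamma$ splits $\Sigma$ into two cylinders with non-empty sets of defects, and is tight exactly when both are half-tight. This gives \eqref{eq:decompcyl}. \qed

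\section{Generating functions of tight volumes}\label{sec:gf}

\subsection{Differential form of the recursion}

Let $D=\partial/\partial L_1$. A power series in $D$ acts on polynomials as a finite sum. For stable $(g,n)$ define
\begin{align}
Q_{g,n}[U]&=\frac12\iint_{\substack{x,y\geq0\\x+y\leq L_1}}xy\,S_{g,n}[U](x,y)\,\rmd x\,\rmd y+\sum_{j=2}^n\cosh(L_jD)\,\cI_1U_{g,n-1}(\bL_{\widehat{j}})\nonumber\\
&\quad+\ind_{(g,n)=(0,3)}+\frac{L_1^2}{16}\,\ind_{(g,n)=(1,1)}.\label{eq:Q}
\end{align}

\begin{lemma}\label{lem:diff}
A family $U$ obeys the recursion with kernel \eqref{eq:K} and has the initial values \eqref{eq:init} if and only if, for all stable $(g,n)$,
\begin{equation}\label{eq:diff}
\eta(D)\,D\,(L_1U_{g,n})=Q_{g,n}[U].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the symmetric random variable with $\mathbb P(Y>x)=1/(1+e^{x/2})$. Then $K_0(x,t)=\mathbb P(|t+Y|>x)$ for $x\geq0$, and Euler's beta integral gives
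\[
\mathbb E\,e^{uY}=\int_0^1s^{2u}(1-s)^{-2u}\,\rmd s=\frac{1}{\eta_0(u)}.
\]
So if $F$ is an even polynomial with $F(0)=0$, Taylor's formula yields
\[
\int_0^\infty F'(x)K_0(x,t)\,\rmd x=\mathbb E\,F(t+Y)=\eta_0(\partial/\partial t)^{-1}F(t).
\]
Since $K_0$ is a function of $x+t$ plus a function of $x-t$, and $\hat X$ is even, we have $K=\hat X(\partial/\partial t)K_0$ term by term. Differentiating under the integral sign, we find that only finitely many terms contribute and that\footnote{If $X$ is an actual symmetric measure with finite moments, then $K(x,t)=\int\rmd X(z)K_0(x,t+z)$, and Fubini's theorem gives the same formula.}
\[
\int_0^\infty F'(x)K(x,t)\,\rmd x=\eta(\partial/\partial t)^{-1}F(t).
\]
Apply this in the first line of \eqref{eq:rec} with the odd polynomial $F'(s)=\int_0^sx(s-x)S_{g,n}[U](x,s-x)\,\rmd x$, and in the second line with $F=\cI_1U_{g,n-1}$. Then \eqref{eq:rec} says that $L_1U_{g,n}$ is the primitive of $\eta(D)^{-1}Q_{g,n}[U]$ vanishing at $L_1=0$, which is \eqref{eq:diff}.

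In the two remaining cases $Q_{0,3}=1$ and $Q_{1,1}=L_1^2/16$. Since $1/\eta(u)=1/M_0-M_1u^2/(3M_0^2)+O(u^4)$, the solutions of \eqref{eq:diff} are the values \eqref{eq:init}.
\end{proof}

Taking $\mu=0$, we see that Mirzakhani's theorem reads
\begin{equation}\label{eq:mirz}
\eta_0(D)\,D\,(L_1V_{g,n})=Q_{g,n}[V].
\end{equation}
The operator $\eta_0(D)D$ sends $f(L_1)$ to $\big(f(L_1+2\pi\rmi)-f(L_1-2\pi\rmi)\big)/(4\pi\rmi)$. Setting $L_1=0$ in \eqref{eq:mirz} and relabelling, we obtain the string equation of \cite{DN}: for stable $(g,m+1)$,
\begin{equation}\label{eq:string}
V_{g,m+1}(\bL,2\pi\rmi)=(\cI_1+\cdots+\cI_m)V_{g,m}(\bL)+\ind_{(g,m)=(0,2)}.
\end{equation}

\subsection{Removing the mass}

For $n\leq2$, the degree of $V_{0,n+p}(\bL,\bb)$ in the squared lengths is less than $p$. Each of its monomials thus omits some $b_j$, and is annihilated by $\tilde\mu^{\otimes p}$ because $\tilde\mu(1)=0$. Hence
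\begin{equation}\label{eq:vanish}
W_{0,1}[\tilde\mu]=W_{0,2}[\tilde\mu]=0.
\end{equation}
Let $E_r=e^{r\cI}1=\sum_{k\geq0}e_k\,r^k/k!$.

\begin{lemma}\label{lem:flow}
We have
\begin{align}
W_{g,n}(\bL;\mu]&=e^{R(\cI_1+\cdots+\cI_n)}\,W_{g,n}(\bL;\tilde\mu]\qquad\text{for stable }(g,n),\label{eq:flow}\\
W_{0,2}(\bL;\mu]&=\int_0^RE_r(L_1)E_r(L_2)\,\rmd r.\label{eq:flowcyl}
\end{align}
\end{lemma}

\begin{proof}
Define a linear form $\lambda$ on even polynomials by $\lambda(1)=0$ and $\lambda(\cI f)=f(2\pi\rmi)$. Then $\lambda(e_{k+1})=(-2\pi^2)^k/k!$, and \eqref{eq:Z} becomes $Z(r)=(\lambda-\mu)(E_r)$. Consider
\[
\mu_r=\lambda-(\lambda-\mu)\circ e^{r\cI}.
\]
Its values are power series in $\varepsilon$ and $r$ without constant term, so $W_{g,n}[\mu_r]$ is well defined. From $\mu_r(e_k)=\lambda(e_k)-Z^{(k)}(r)$ we read off that $\mu_0=\mu$ and $\mu_R=\tilde\mu$. Moreover $\frac{\rmd}{\rmd r}\mu_r(f)=\mu_r(\cI f)-f(2\pi\rmi)$. For $(g,n)$ stable or equal to $(0,2)$, the product rule and \eqref{eq:string} give
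\begin{align*}
\frac{\rmd}{\rmd r}W_{g,n}[\mu_r]&=\sum_{p\geq0}\frac1{p!}\,\mu_r^{\otimes p}\Big((\cI_{n+1}+\cdots+\cI_{n+p})V_{g,n+p}(\bL,\bb)-V_{g,n+p+1}(\bL,\bb,2\pi\rmi)\Big)\\
&=-(\cI_1+\cdots+\cI_n)W_{g,n}[\mu_r]-\ind_{(g,n)=(0,2)}.
\end{align*}
The derivative of $e^{r(\cI_1+\cdots+\cI_n)}W_{g,n}[\mu_r]$ is therefore $0$ in the stable case and $-E_r(L_1)E_r(L_2)$ for the cylinder. Integrate from $0$ to $R$ and use \eqref{eq:vanish}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:massless}}

We identify $H_p$ with the polynomial that represents it on $L_1>L_2$, and set
\[
H(L_1,L_2)=\sum_{p\geq1}\frac1{p!}\,\mu^{\otimes p}\big(H_p(L_1,L_2,\bb)\big),\qquad \cH f(L)=f(L)+\int_0^LH(L,x)f(x)\,x\,\rmd x.
\]
Applying $\mu^{\otimes p}/p!$ to Proposition~\ref{prop:decomp} and summing over $p$ gives
\begin{align}
W_{g,n}(\bL;\mu]&=\cH_1\cdots\cH_n\,T_{g,n}(\bL;\mu]\qquad\text{for stable }(g,n),\label{eq:glue}\\
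W_{0,2}(\bL;\mu]&=H(L_1,L_2)+\int_0^{L_2}H(L_1,x)H(L_2,x)\,x\,\rmd x.\label{eq:gluecyl}
\end{align}
The next lemma is an operator form of \cite[Lemma 11]{BZ}.

\begin{lemma}\label{lem:H}
$\cH=e^{R\cI}$.
\end{lemma}

\begin{proof}
Cauchy's formula for repeated integration, in the variable $L^2/2$, shows that
\[
e^{r\cI}f(L)=f(L)+\int_0^Lh_r(L,x)f(x)\,x\,\rmd x,\qquad h_r(L,x)=\sum_{k\geq0}\frac{r^{k+1}}{(k+1)!}\,\frac{(L^2-x^2)^k}{2^kk!}.
\]
Integrating term by term,
\[
\cI_2h_r(L_1,L_2)=\sum_{k\geq0}\frac{r^k}{k!}\,\frac{L_1^{2k}-(L_1^2-L_2^2)^k}{2^kk!}=E_r(L_1)-\frac{\rmd}{\rmd r}h_r(L_1,L_2).
\]
Hence $\frac{\rmd}{\rmd r}\big(e^{r\cI_2}h_r\big)=E_r(L_1)E_r(L_2)$. As $h_0=0$, equation \eqref{eq:flowcyl} gives $W_{0,2}[\mu]=e^{R\cI_2}h_R$. This is precisely \eqref{eq:gluecyl} with $h_R$ in place of $H$. Both $H$ and $h_R$ are $O(\varepsilon)$, and \eqref{eq:gluecyl} determines such a solution order by order in $\varepsilon$. So $H=h_R$.
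\end{proof}

Since $e^{R\cI}$ is invertible, comparing \eqref{eq:flow} with \eqref{eq:glue} proves Theorem~\ref{thm:massless} for stable $(g,n)$. For the disk and the cylinder both sides vanish, by \eqref{eq:vanish}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a stable $(g,n)$. Take Mirzakhani's recursion \eqref{eq:mirz} for $V_{g,n+p}(\bL,\bb)$, apply $\tilde\mu^{\otimes p}/p!$ and sum over $p\geq0$. By Theorem~\ref{thm:massless}, each series $W_{g',n'}[\tilde\mu]$ that arises, stable or not, equals $T_{g',n'}=T_{g',n'}[\mu]$. The left-hand side thus becomes $\eta_0(D)D(L_1T_{g,n})$.

On the right-hand side, the defects are distributed in all possible ways over the two factors of each product in $S_{g,n+p}[V]$, so these terms sum to $S_{g,n}[T]$. The terms of \eqref{eq:Q} with $j\leq n$ sum to the same terms for $T$, and the indicators contribute only when $p=0$. Together they give $Q_{g,n}[T]$. There remain the $p$ terms in which $j$ is a defect. They contribute equally, and we arrive at
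\begin{equation}\label{eq:summed}
\eta_0(D)\,D\,(L_1T_{g,n})=Q_{g,n}[T]+\tilde\mu\big(\cosh(bD)\big)\,\cI_1T_{g,n}.
\end{equation}
By \eqref{eq:mutilde},
\[
\tilde\mu\big(\cosh(bu)\big)=\tilde\mu(1)+\sum_{k\geq0}\frac{\tilde\mu(e_{k+1})}{(2k+1)!!}\,u^{2k+2}=\big(\eta_0(u)-\eta(u)\big)\,u^2 .
\]
Since $D^2\cI_1f=D(L_1f)$, the last term of \eqref{eq:summed} equals $\big(\eta_0(D)-\eta(D)\big)D(L_1T_{g,n})$. Moving it to the left leaves
\begin{equation}\label{eq:final}
\eta(D)\,D\,(L_1T_{g,n})=Q_{g,n}[T].
\end{equation}
By Lemma~\ref{lem:diff} this is Theorem~\ref{thm:main}, initial values included. \qed

\section{Laplace transform}\label{sec:laplace}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
Write $\equiv$ for equality of Laurent series in $u$ modulo power series. Integrate \eqref{eq:final} against $e^{-uL_1}\rmd L_1\prod_{j\geq2}L_je^{-z_jL_j}\rmd L_j$. Because $L_1^k/k!$ is sent to $u^{-k-1}$, the operator $D$ turns into multiplication by $u$, up to $\equiv$. The left-hand side becomes $u\,\eta(u)\,\omega_{g,n}(u,\bz_{\widehat1})$.

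The stable $\omega$'s are even in each variable. By the convolution theorem, the double integral in \eqref{eq:Q} therefore yields the terms of $\Omega_{g,n}(u)/(2u)$ that do not involve $\omega_{0,2}$. For $(g,n)\neq(0,3)$ the $j$th term of \eqref{eq:Q} yields
\[
\frac1{2u}\left(\frac1{(z_j-u)^2}+\frac1{(z_j+u)^2}\right)\omega_{g,n-1}(u,\bz_{\widehat{1,j}}),
\]
which accounts for the products of $\omega_{0,2}$ with a stable factor. The two indicators yield $1/(uz_2^2z_3^2)\equiv\Omega_{0,3}(u)/(2u)$ and $1/(8u^3)=\Omega_{1,1}(u)/(2u)$. Dividing by the power series $\eta$, we get in every case
\[
u\,\omega_{g,n}(u,\bz_{\widehat1})\equiv\frac{\Omega_{g,n}(u)}{2u\,\eta(u)}.
\]
Now divide by $z_1^2-u^2$ and take the residue at $u=0$. The left-hand side gives $\omega_{g,n}(\bz)$, because $\omega_{g,n}(u,\bz_{\widehat1})$ is a polynomial in $u^{-2}$ without constant term.
\end{proof}

\end{document}
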